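# Approximation numbers of Hankel operators on Fock spaces at every rate of decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Xia characterized the estimate $a_k(H_f)=O(1/\Psi(k))$ for Hankel operators $H_f:F^p(\varphi)\to L^q(\varphi)$, when $\Psi$ is doubling and $\varphi$ is uniformly convex. We remove the condition on $\Psi$. For every compact $H_f$, we determine each approximation number up to a constant factor in its value and in its index. The answer is given by a plurisubharmonic obstacle problem built from the symbol. We need bounds only on the complex Hessian of $\varphi$. We also show that the earlier criterion fails for every non-doubling $\Psi$, already when $p=q=2$.

## 1. Introduction

### Setting

Let $\varphi\in C^2(\mathbb C^n)$ be real, and suppose that for some $0<m\le M$,
$$
m|\xi|^2\le\sum_{i,j}\frac{\partial^2\varphi}{\partial z_i\partial\bar z_j}\,\xi_i\bar\xi_j\le M|\xi|^2 .\tag{1.1}
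$$
This is weaker than the assumption $\operatorname{Hess}_{\mathbb R}\varphi\simeq E$ of [HV2, LWX], which says that the real Hessian is comparable to the identity.

Put $L^s(\varphi)=\{y:ye^{-\varphi}\in L^s\}$, and let $F^s(\varphi)$ be its subspace of entire functions. Let $K$ be the reproducing kernel of $F^2(\varphi)$, $P$ the associated projection, and $\Gamma$ the span of the functions $K(\cdot,z)$.

Fix $0<p<\infty$ and $1\le q<\infty$. A *symbol* is a function $f\in L^q_{\rm loc}$ with $f\Gamma\subset L^1(\varphi)$. The Hankel operator $H_fu=(I-P)(fu)$, $u\in\Gamma$, is densely defined from $F^p(\varphi)$ to $L^q(\varphi)$. The approximation numbers of an operator $T$ are $a_k(T)=\inf\{\|T-R\|:\operatorname{rank}R<k\}$. Set
$$
d(z,t)=\inf\{\|f-h\|_{L^q(B(z,t))}:h\text{ holomorphic on }B(z,t)\},\qquad G(z)=d(z,1).
$$
Up to normalization, $G$ is the IDA function of $f$. Let $G^*_k$ be the value at $k$ of its nonincreasing rearrangement.

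For a sequence $b\ge0$ with nonincreasing rearrangement $b^*$, define $\kappa$ and $\Theta_k(b)$ as follows.

* **Case I** ($p\le q\le2$ or $2\le p\le q$). Put $\kappa=0$ and $\Theta_k(b)=b_k^*$.
* **Case II** ($p<2<q$). Let $p'$ be the conjugate exponent, with $p'=\infty$ for $p\le1$. Let $\tau=\min(p',q)$. Let $\varsigma=2$ if $p'=q$, and $\varsigma=\tau$ otherwise. Put $\kappa=\frac12-\frac1\tau$ and
$$\Theta_k(b)=k^{-1/2}\Big(\sum_{j=k}^{\lceil k^{\tau/2}\rceil}j^{\varsigma/\tau-1}(b_j^*)^\varsigma\Big)^{1/\varsigma}.$$
* **Case III** ($p>q$). With $\frac1r=\frac1q-\frac1p$, put $\kappa=-\frac1r$ and $\Theta_k(b)=\big(\sum_{j\ge k}(b_j^*)^r\big)^{1/r}$.

### Known results

Building on Luecking [Lu], Hu and Virtanen [HV2] characterized boundedness and compactness of $H_f$ by $G$ when $\operatorname{Hess}_{\mathbb R}\varphi\simeq E$. Liu, Wang and Zeng [LWZ] extended this under a generalized convexity condition. Decay of singular values was studied in [BEMN] for anti-holomorphic symbols and in [FWZ] for general ones.

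The best previous result on decay is due to Liu, Wang and Xia [LWX, Theorem 1.5]. Suppose that $\operatorname{Hess}_{\mathbb R}\varphi\simeq E$, that $H_f$ is compact, that $\Psi$ is nondecreasing, and that $\Psi(t)/t^\gamma$ is nonincreasing for some $\gamma>0$. Written with sums instead of integrals, their theorem is
$$
a_k(H_f)=O(1/\Psi(k))\iff\Theta_k(G^*)=O(1/\Psi(k)).\tag{1.2}
$$
Up to constants, the condition on $\Psi$ says that $\Psi$ is *doubling*: $\Psi(2t)\le C\Psi(t)$. It excludes every superpolynomial rate.

Faster decay has been studied for related operators. Raikov and Warzel [RW] treat Toeplitz operators with special nonnegative symbols. Pluripotential theory describes the widths of restriction operators [BN] and small Toeplitz eigenvalues in the semiclassical limit [Fi]. These results give asymptotics on a logarithmic scale and do not cover general Hankel operators.

### New results

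Let $Q_j=j+[-\frac12,\frac12]^{2n}$ for $j\in\mathbb Z^{2n}$. The word *cube* always means one of these, and "psh" means plurisubharmonic. Put $\delta(z,t)=t\,d(z,t)$ and $\delta(z,0)=0$. For $\lambda>0$ define
$$
\begin{aligned}
\rho_\lambda(z)&=\max\{t\in[0,1]:\delta(z,t)\le\lambda\},\\
\psi_\lambda&=\sup\{\psi:\ \psi+|z|^2\text{ is psh on }\mathbb C^n,\ \psi\le\log\rho_\lambda\}.
\end{aligned}
$$
Let $N(\lambda)$ be the number of cubes meeting $\{\psi_\lambda<-1\}$, and put
$$
G^\sharp_k=\inf\{\lambda>0:N(\lambda)<k\}.
$$
This nonincreasing sequence depends only on $f$ and $q$. Note that $G^*$ is obtained in the same way from the volume of $\{\log\rho_\lambda<0\}=\{G>\lambda\}$. The essential change is that the obstacle is replaced by its envelope.

For nonnegative sequences, write $x\preceq y$ if there is $C$ such that
$$x_l\le Cy_k\quad\text{whenever }k\ge1\text{ and }l\ge Ck.$$
Write $x\asymp y$ if also $y\preceq x$. Given a nondecreasing $\Psi:[1,\infty)\to(0,\infty)$, say that $x$ *has rate* $\Psi$ if $x\preceq1/\Psi$. For doubling $\Psi$, this just means $x_k=O(1/\Psi(k))$.

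**Theorem 1.** *Assume (1.1). Then $H_f:F^p(\varphi)\to L^q(\varphi)$ is compact if and only if $G$ vanishes at infinity (Cases I, II) or $G\in L^r$ (Case III). In that case*
$$
a_k(H_f)\ \asymp\ \Theta_k(G^\sharp)\ \asymp\ k^{-\kappa}G_k^\sharp+\Theta_k(G^*),\tag{1.3}
$$
*with constants depending only on $n,p,q,m,M$. In particular, for every nondecreasing $\Psi$, the sequence $a_k(H_f)$ has rate $\Psi$ if and only if $\Theta_k(G^\sharp)$ does.*

For example, the singular values in the Hilbert space case satisfy $s_k(H_f)\asymp G^\sharp_k$.

The change of index is unavoidable in any formula that does not involve $\varphi$. Take $n=1$, $p=q=2$, $\varphi=\alpha|z|^2/2$, and let $f$ be the indicator of the unit disc. Then $H_f^*H_f$ is diagonal in the monomials, and $a_k(H_f)^2\sim e^{-\alpha}\alpha^k/k!$. Different values of $\alpha$ give sequences that are not termwise comparable.

The next theorem shows that Theorem 1 contains (1.2), and identifies the rates for which (1.2) is true.

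**Theorem 2.** *Assume (1.1), and in (a), (b) let $H_f$ be compact.*

*(a) $G^*\preceq G^\sharp\preceq\widehat G^{\,*}$, where $\widehat G(z)=\sup_we^{-|z-w|^2}G(w)$.*

*(b) If $\Psi$ is doubling, then (1.2) holds.*

*(c) If $\Psi$ is not doubling, then in Case I there is a bounded $f$, with $H_f$ compact and $G^*_k=O(1/\Psi(k))$, such that $a_k(H_f)$ does not have rate $\Psi$.*

**Corollary 3.** *Let $f(z)=e^{-|z|^\beta}$. For all $p,q,\varphi$ as above and large $k$, the quantity $\log(1/a_k(H_f))$ is comparable to $k^{\beta/(2n)}$ if $0<\beta\le2$, and to $k^{1/n}\log k$ if $\beta>2$.*

The main new step is Proposition 4.2, a self-improvement property of the obstacle problem.

## 2. Preliminaries

Constants $C,c>0$ depend only on $n,p,q,m,M$ and on the fixed parameters $A,\beta,\mu,s,m'$ of a statement. Constants multiplying an index are taken to be integers. The letter $\Omega$ denotes a nonempty finite union of cubes, and $|\Omega|$ is their number. We write $\langle z\rangle=(1+|z|^2)^{1/2}$.

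### Fock spaces

We use the following standard facts about weights satisfying (1.1); see [D, Li, SV, HV1]. Their constants depend on the weight only through $m$ and $M$.

On each ball of radius $R$ there is a holomorphic $H$ with $|\varphi-\operatorname{Re}H|\le C_R$. We call $H$ a *gauge*. Hence, for holomorphic $u$, smooth $v$, $s>0$ and $0<t\le1$, the submean inequality and the Bochner–Martinelli formula give
$$
|u(z)|e^{-\varphi(z)}\le Ct^{-2n/s}\|ue^{-\varphi}\|_{L^s(B(z,t))},\tag{2.1}
$$
$$
|v(z)|e^{-\varphi(z)}\le C\|ve^{-\varphi}\|_{L^2(B(z,1))}+C\sup_{B(z,1)}|\bar\partial v|e^{-\varphi}.\tag{2.2}
$$
There are $\theta>0$ and $0<t_0\le1$ such that
$$
|K(z,w)|e^{-\varphi(z)-\varphi(w)}\ \begin{cases}\le Ce^{-\theta|z-w|}&\text{for all }z,w,\\ \ge c&\text{for }|z-w|\le t_0.\end{cases}\tag{2.3}
$$
The operator $P$ is a bounded projection of $L^s(\varphi)$ onto $F^s(\varphi)$ for $1\le s<\infty$. It reproduces $F^p(\varphi)$, and $\Gamma$ is dense in $F^p(\varphi)$.

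By Young's inequality for $s\ge1$, and subadditivity for $s<1$,
$$
\|y_je^{-\varphi}\|_{L^s(Q_i)}\le e^{-c|i-j|}\ \text{ for all }i,j\quad\Longrightarrow\quad\Big\|\sum_jx_jy_j\Big\|_{L^s(\varphi)}\le C\|x\|_{\ell^s}.\tag{2.4}
$$

### The $\bar\partial$-equation

**Lemma 2.1.** *Let $\Phi\not\equiv-\infty$, and let $\Phi-m'|z|^2$ be psh for some $m'>0$.*

*(a) Let $\omega$ be a $\bar\partial$-closed $(0,1)$-form in $L^2(\Phi)$. The solution of $\bar\partial v=\omega$ of minimal $L^2(\Phi)$ norm satisfies*
$$\|ve^{-\Phi}\|_{L^2(Q_i)}\le C\sum_je^{-c|i-j|}\|\omega e^{-\Phi}\|_{L^2(Q_j)}.$$

*(b) If $\Phi(x)>-\infty$, there is an entire $h$ with $h(x)=e^{\Phi(x)}$ and $\|he^{-\Phi}\|_{L^2}\le C$.*

*Proof.* (a) We use the argument of [BC]. The solution exists by Hörmander's theorem [H]. For $L\ge1$, the function $w=-\varepsilon L\tanh(\langle z-i\rangle/L)$ is bounded, and its first two derivatives are $O(\varepsilon)$. The function $ve^{2w}$ is orthogonal to the entire functions in $L^2(\Phi+w)$. For small $\varepsilon$, Hörmander's estimate for this weight gives
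$$\int|v|^2e^{2w-2\Phi}\le C\int|\omega+2v\bar\partial w|^2e^{2w-2\Phi}.$$
Fix $\varepsilon$ small enough to absorb the term containing $v$, and let $L\to\infty$. The claim follows.

(b) The Ohsawa–Takegoshi theorem [OT] gives such a function $h_0$ on $B(x,1)$. Take a cutoff $\chi$ supported in that ball and equal to $1$ on $B(x,\frac12)$. Solve $\bar\partial v=h_0\bar\partial\chi$ by Hörmander's theorem with the weight
$$\Phi+\frac n2\log\frac{|z-x|^2}{n/m'+|z-x|^2}.$$
This weight is at most $\Phi$, and its complex Hessian is at least $m'/2$. Its singularity forces $v(x)=0$. Put $h=\chi h_0-v$. ∎

### Diagonal operators

Let $D_b:\ell^p\to\ell^q$ be multiplication by $b\ge0$. It is compact exactly when $b\in c_0$ (Cases I, II) or $b\in\ell^r$ (Case III). For such $b$, [LWX, Remark 3.8 and Lemmas 3.4, 3.11, 3.12] give
$$
a_k(D_b)\asymp\Theta_k(b),\qquad b^*_{2k}\le Ck^\kappa a_k(D_b).\tag{2.5}
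$$

Put $\|b\|_{(k)}=\|b\|_\infty$ in Case I and $\|b\|_{(k)}=\|b\|_r$ in Case III. In Case II, define $\|b\|_{(k)}$ like $\Theta_k(b)$, but start the sum at $j=1$. These are rearrangement invariant norms, since the weights in Case II are nonincreasing. They dominate $\Theta_k$. Therefore
$$
a_{Ck}(D_b)\le C\|b\|_{(k)},\qquad\|D_b\|=\|b\|_{(1)},\qquad\|b\|_{(l)}\le(k/l)^{1/2}\|b\|_{(k)}\quad(l\le k).\tag{2.6}
$$

Finally, for an integer $A\ge1$,
$$
x^*_{Al}\le Ay_l^*\ \text{ for all }l\ge k\quad\Longrightarrow\quad a_{Cl}(D_x)\le Ca_l(D_y)\ \text{ for all }l\ge k.\tag{2.7}
$$
To see this, discard the first $Ak$ entries of $x^*$ and split the rest by residue modulo $A$. Each piece is dominated by a tail of $Ay^*$.

## 3. Local holomorphic approximation

By Montel's theorem and Fatou's lemma, the infimum defining $d(z,t)$ is attained, and $d$ is left-continuous in $t$. Both $d$ and $\delta$ are monotone under inclusion of balls. Hence $\rho_\lambda$ is well defined, positive and $1$-Lipschitz. Also $\delta(z,st)\le s\,\delta(z,t)$ for $0\le s\le1$.

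If $G$ is bounded, then $\rho_\lambda\ge\min(1,\lambda/\sup G)$. The obstacle $\log\rho_\lambda$ is then bounded and continuous, so $\psi_\lambda$ belongs to the family that defines it.

The next lemma is a variable-radius version of the decomposition in [Lu, HV2]. Put $\nu=2n+2$ and $b_j^+=\max\{b_i:Q_i\cap Q_j\ne\emptyset\}$.

**Lemma 3.1.** *Let $\rho:\mathbb C^n\to(0,1]$ be $1$-Lipschitz, with $\delta(z,\rho(z))\le b_j$ on each $Q_j$. Then $f=f_1+f_2$, where $f_1$ is smooth and*
$$\sup_{Q_j}\rho^\nu|\bar\partial f_1|+\|\rho^\nu f_2\|_{L^q(Q_j)}\le Cb_j^+.$$

*Proof.* Take a maximal disjoint family of balls $B(z_i,\rho_i/20)$, where $\rho_i=\rho(z_i)$. The balls $B(z_i,\rho_i/8)$ cover $\mathbb C^n$. On $B_i=B(z_i,\rho_i/4)$ we have $\frac34\rho_i\le\rho\le\frac54\rho_i$, so the $B_i$ are locally finite and have bounded overlap. Choose a subordinate partition of unity with $|\nabla\chi_i|\le C/\rho_i$. Let $h_i$ be a best holomorphic approximation to $f$ on $B(z_i,\rho_i)$, and put $f_1=\sum\chi_ih_i$.

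If $z\in Q_j\cap B_i\cap B_l$, then $B(z,\rho(z)/2)$ lies in the domains of $h_i$ and $h_l$. The submean inequality gives
$$|h_i(z)-h_l(z)|\le C\rho(z)^{-1-2n/q}b_j^+.$$
Since $\bar\partial f_1=\sum_i(h_i-h_l)\bar\partial\chi_i$ near $z$, the first bound follows. Since $f_2=\sum\chi_i(f-h_i)$,
$$\int_{Q_j}|\rho^\nu f_2|^q\le C(b_j^+)^q\sum_{B_i\cap Q_j\neq\emptyset}\rho_i^{q(\nu-1)}\le C(b_j^+)^q.$$
The last step uses $q(\nu-1)\ge2n$ and disjointness. ∎

Put $g_j(t)=\sup_{z\in Q_j}d(z,t)$ and $g_j=g_j(1)$. We recover the known comparison of radii:
$$
g_j\le C_t\max_{|i-j|\le C}g_i(t)\qquad(0<t\le1).\tag{3.1}
$$
Indeed, apply Lemma 3.1 with $\rho\equiv t$, and solve $\bar\partial v=\bar\partial f_1$ on $B(z,2)$ with an $L^2$ bound. Bound $v$ on $B(z,1)$ by the unweighted form of (2.2), and approximate $f$ by $f_1-v$.

We have $G\le g_j$ on $Q_j$. Conversely, (3.1) with $t=\frac12$ gives $G\ge cg_j$ on a ball of radius $\frac12$ at bounded distance from $j$. Thus
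$$G^*\asymp g^*.\tag{3.2}$$
For the same reason, the condition on $G$ in Theorem 1 says exactly that $D_g$ is compact.

If $H_f$ is bounded, then for every $u\in F^p(\varphi)$,
$$fu-H_fu\text{ is entire},\qquad PH_fu=0.\tag{3.3}$$
This holds on $\Gamma$ and passes to limits.

**Lemma 3.2.** *Let $\rho,b$ be as in Lemma 3.1, with $b$ bounded. Let $u\in F^p(\varphi)$ satisfy $|u|e^{-\varphi}\le x_j\rho^\nu$ on each $Q_j$, where $x\in\ell^1$. If $u\in\Gamma$, or if $H_f$ is bounded, then*
$$\|(H_fu)e^{-\varphi}\|_{L^q(Q_i)}\le C\sum_je^{-c|i-j|}b_j^+x_j.$$

*Proof.* Let $v$ be the minimal solution of $\bar\partial v=u\bar\partial f_1$ in $L^2(\varphi)$, and put $y=f_2u+v$. By Lemma 3.1, Lemma 2.1(a) and (2.2), $y$ satisfies the stated bound. So does $Py$, by (2.3).

Now $y\in L^1(\varphi)\cap L^q(\varphi)$ and $fu-y$ is entire. If $u\in\Gamma$, then $fu-y\in F^1(\varphi)$. If $H_f$ is bounded, then $H_fu-y\in F^q(\varphi)$ by (3.3). In both cases $H_fu=(I-P)y$. ∎

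**Proposition 3.3.** *$H_f$ is bounded if and only if $D_g$ is bounded. In that case $a_k(D_g)\preceq a_k(H_f)$.*

*Proof.* If $D_g$ is bounded, apply Lemma 3.2 to $u\in\Gamma$ with $\rho=1$, $b=g$ and $x_j=\sup_{Q_j}|u|e^{-\varphi}$. This gives $\|H_fu\|\le C\|D_g\|\|x\|_p\le C\|D_g\|\|u\|$.

For the converse we follow [LWX, Proposition 5.1]. Choose $z_j\in Q_j$ with $d_j:=d(z_j,t_0)\ge g_j(t_0)/2$. Let $h_j$ be a best approximation on $B_j=B(z_j,t_0)$, and let $u_j$ be the normalized kernel at $z_j$. By Hahn–Banach there is a functional $\ell_j$ on $L^q(B_j)$, of norm at most one, that annihilates holomorphic functions and has $\ell_j(f)=d_j$.

By (2.3) and (2.4), the maps $Ux=\sum x_ju_j$ and $Vy=(\ell_j(y/u_j))_j$ are bounded from $\ell^p$ to $F^p(\varphi)$ and from $L^q(\varphi)$ to $\ell^q$. The $(j,i)$ entry of $VH_fU$ is $\ell_j((f-h_j)u_i/u_j)$. It equals $d_j$ if $i=j$, and its modulus is at most $Cd_je^{-\theta|i-j|}$.

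Compress to a coset of $L\mathbb Z^{2n}$, with $L$ a large constant. The matrix becomes $D_d(I+E)$ with $\|E\|_{\ell^p\to\ell^p}\le\frac12$. Inverting $I+E$ shows that, on each coset, $D_d$ is bounded and $a_k(D_d)\le Ca_k(H_f)$. By (3.1), $g$ is dominated by a constant times a sum of boundedly many translates of these restricted sequences. ∎

## 4. Self-improvement in the obstacle problem

For $A>0$, let $\mathcal P(A,\Omega)$ be the set of functions $\psi:\mathbb C^n\to[-\infty,0]$ such that
$$\psi+A|z|^2\text{ is psh},\qquad\psi\ge-\max(A,1)\ \text{ outside }\Omega.$$
If $\lambda>G_k^\sharp$, then $\psi_\lambda\in\mathcal P(1,\Omega)$ for some $\Omega$ with $|\Omega|\le k$.

**Lemma 4.1.** *(a) For a nonempty closed set $F$, the function $|z|^2-\operatorname{dist}(z,F)^2$ is psh.*

*(b) Let $V\subset F^2(\varphi)$ be a closed subspace of codimension at most $k$, with reproducing kernel $K_V$. Then $\log K_V(z,z)$ is psh, and $K_V(z,z)\ge\frac12K(z,z)$ outside at most $Ck$ cubes.*

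*Proof.* The function in (a) equals $\sup_{w\in F}(2\operatorname{Re}z\cdot\bar w-|w|^2)$, so it is convex.

In (b), $K_V(z,z)$ is a locally uniformly convergent sum of squared moduli of entire functions, so its logarithm is psh. Applying (2.1) to an orthonormal basis of $V^\perp$ gives
$$\sum_j\sup_{z\in Q_j}\,(K-K_V)(z,z)e^{-2\varphi(z)}\le Ck.$$
Since $K(z,z)e^{-2\varphi(z)}\ge c$, the claim follows. ∎

### A cutoff operator

Let $\Phi$ be a weight of type (1.1). Suppose that $\psi\le0$, that $\psi\ge-C$ outside $\Omega$, and that $\Phi+\psi-c|z|^2$ is psh. Let $\Omega^+$ be the union of the cubes meeting $\Omega$. Choose a smooth $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\le C$, equal to $0$ near $\Omega$ and to $1$ outside $\Omega^+$.

For entire $u$, let $v$ be the minimal solution of $\bar\partial v=u\bar\partial\chi$ in $L^2(\Phi+\psi)$, and put
$$Su=\chi u-v.$$
Then $S$ is linear and $Su$ is entire. Since $\psi$ is bounded on the support of $\chi$, Lemma 2.1(a) gives
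$$
\|(Su)e^{-\Phi-\psi}\|_{L^2(Q_i)}\le C\sum_je^{-c|i-j|}\|ue^{-\Phi}\|_{L^2(Q_j)},\tag{4.1}
$$
$$
\|(u-Su)e^{-\Phi}\|_{L^2(Q_i)}\le C\sum_{Q_j\subset\Omega^+}e^{-c|i-j|}\|ue^{-\Phi}\|_{L^2(Q_j)}.\tag{4.2}
$$

### The key proposition

At the cost of a constant factor in the number of cubes, we can deepen the obstacle by any fixed power and make the constant $A$ as small as we like.

**Proposition 4.2.** *Fix $A\ge1$, $0<\beta\le1$ and $\mu\in\mathbb N$. Let $\rho:\mathbb C^n\to(0,1]$ be $1$-Lipschitz. Suppose that $e^\psi\le\rho$ for some $\psi\in\mathcal P(A,\Omega)$ with $|\Omega|\le k$. Then there is $\psi'\in\mathcal P(\beta,\Omega')$, with $|\Omega'|\le Ck$, such that $e^{\psi'}\le\rho^\mu$ on $\Omega$.*

The proof passes through a finite set of zeros, in the spirit of Fisher and Micchelli [FM]. Step 2 uses the extension argument familiar from Demailly's approximation theorem [De]. It is a quantitative analogue of the comparison of symbolic and ordinary powers in [ELS].

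*Proof.* Put $a=(n+1)A+1$ and $\mathcal F=F^2(a|z|^2)$. Let $\hat K_z$ be the normalized kernels of $\mathcal F$. For a finite set $Z$, put
$$\pi_Z(z)=\operatorname{dist}\big(\hat K_z,\operatorname{span}\{\hat K_w:w\in Z\}\big).$$
For a single point, $\pi_{\{w\}}(z)^2=1-e^{-2a|z-w|^2}\le2a|z-w|^2$.

**Step 1.** *There is $Z\subset\Omega$ with $\#Z\le Ck$ and $\pi_Z\le C\rho$ on $\Omega$.*

Let $B\ge\sqrt{2a}$ and $N_0\in\mathbb N$ be chosen below. Among sets $Z\subset\Omega$ with $\#Z\le N_0$, maximize the weighted Fekete functional
$$
\Delta(Z)=\det\big(\langle\hat K_z,\hat K_w\rangle\big)_{z,w\in Z}\ \prod_{z\in Z}(B\rho(z))^{-2},\qquad\Delta(\emptyset)=1.
$$
A maximizer $Z$ exists, because $\Omega$ is compact and the determinant vanishes when two points coincide. Adding a point $z$ to a set $Z'$ multiplies $\Delta$ by $\pi_{Z'}(z)^2/(B\rho(z))^2$. Comparing $Z$ with its subsets therefore gives
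$$\pi_{Z\setminus\{z\}}(z)\ge B\rho(z)\qquad(z\in Z).\tag{4.3}$$
In particular $|z-w|\ge\rho(z)$ for distinct $z,w\in Z$, so the balls $B(z,\rho(z)/2)$ are disjoint.

Define $\mathcal E:\mathcal F\to\ell^2(Z)$ by $\mathcal Eu=(\langle u,\hat K_z\rangle/\rho(z))_{z\in Z}$. By (2.1) on these balls,
$$
\|\mathcal Eu\|^2\le C\int|u|^2e^{-2a|z|^2}\rho^{-2n-2}\le C\int|u|^2e^{-2a|z|^2-2(n+1)\psi}.
$$
Let $S$ be the cutoff operator for $\Phi=a|z|^2$ and the function $(n+1)\psi$. Then (4.1) gives $\|\mathcal ES\|\le C_1$. By (4.2),
$$\|(I-S)u\|_{\mathcal F}^2\le C\int_{\Omega^+}|u|^2e^{-2a|z|^2}.$$
Summing over an orthonormal basis gives the Hilbert–Schmidt bound $\|I-S\|_{HS}\le C_2\sqrt k$. Neither $C_1$ nor $C_2$ depends on $B$ or $N_0$.

Let $\Pi$ be the orthogonal projection onto the span of $(\hat K_z)_{z\in Z}$, and let $(v_z)$ be the biorthogonal basis of that span. Then $\Pi=\mathcal L\mathcal E$, where $\mathcal Lx=\sum x_z\rho(z)v_z$. Since $\|v_z\|=1/\pi_{Z\setminus\{z\}}(z)$, (4.3) gives $\|\mathcal L\|_{HS}\le\sqrt{\#Z}/B$. From $\Pi=\mathcal L\mathcal ES+\Pi(I-S)$ we obtain
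$$\sqrt{\#Z}=\|\Pi\|_{HS}\le\frac{C_1}B\sqrt{\#Z}+C_2\sqrt k.$$
Choose $B\ge2C_1$ and $N_0>4C_2^2k$. Then $\#Z\le4C_2^2k<N_0$. Hence $Z$ can also be compared with $Z\cup\{z\}$ for every $z\in\Omega\setminus Z$. This gives $\pi_Z\le B\rho$ on $\Omega$.

**Step 2.** *If $u$ is entire, $|u|\le e^{\beta|z|^2/2}$, and $u$ vanishes to order at least $n\mu$ on $Z$, then $|u|e^{-\beta|z|^2/2}\le C\rho^\mu$ on $\Omega$.*

Fix $x\in\Omega$ with $u(x)\neq0$, and put
$$\sigma=\mu^{-1}\big(\log|u|-\beta|z|^2/2\big)\le0.$$
Lemma 2.1(b), with $\Phi=a|z|^2+\sigma$, gives an entire $h$ with
$$h(x)=e^{a|x|^2+\sigma(x)},\qquad\int|h|^2e^{-2a|z|^2-2\sigma}\le C.$$
Near each $w\in Z$, the function $e^{-2\sigma}$ dominates a positive multiple of $|z-w|^{-2n}$. So $h$ vanishes on $Z$. Also $\|h\|_{\mathcal F}\le C$, since $\sigma\le0$. Therefore
$$e^{\sigma(x)}\le C|\langle h,\hat K_x\rangle|\le C\pi_Z(x)\le C\rho(x).$$
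Raising to the power $\mu$ proves the claim.

**Step 3.** Let $K_\beta$ be the kernel of $F^2(\beta|z|^2/2)$, so that $K_\beta(z,z)$ is a constant multiple of $e^{\beta|z|^2}$. Let $V$ be the subspace of functions vanishing to order at least $n\mu$ on $Z$. Its codimension is at most $Ck$. Put
$$\psi^0(z)=\tfrac12\log\big(K_V(z,z)/K_\beta(z,z)\big).$$
By Lemma 4.1(b), $\psi^0\in\mathcal P(\beta/2,\Omega_0)$ with $|\Omega_0|\le Ck$. Since $K_V(z,z)^{1/2}$ is the maximum of $|u(z)|$ over unit vectors of $V$, Step 2 gives $e^{\psi^0}\le C_3\rho^\mu$ on $\Omega$.

Choose a constant $R>0$ with $\beta R^2/2\ge\log C_3$, and let $F=\{z:\operatorname{dist}(z,\Omega)\ge R\}$. By Lemma 4.1(a), the function $\psi'=\psi^0-\frac\beta2\operatorname{dist}(\cdot,F)^2$ has all the required properties. ∎

**Lemma 4.3.** *Fix $A\ge1$ and $s>0$, and let $G$ be bounded. Suppose that $\psi\in\mathcal P(A,\Omega)$ with $|\Omega|\le Ak$, and that $\delta(z,e^{\psi(z)})\le b_j$ on each $Q_j$, where $b$ is bounded. Then*
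$$G^\sharp_{Ck}\le C\Big(\frac1k\sum_{i=1}^k(b_i^*)^s\Big)^{1/s}.$$

*Proof.* Let $\lambda$ exceed the power mean on the right, and put $J=\{j:b_j>\lambda\}$. Then $\#J<k$ and $\sum_J(b_j/\lambda)^s\le k$. Consequently the balls
$$B\big(j,\sqrt n+\sqrt{\log(b_j/\lambda)}\big),\qquad j\in J,$$
together meet at most $Ck$ cubes. Let $F$ be the complement of their union, and put $\psi^1=\psi-\operatorname{dist}(\cdot,F)^2$. Then $\psi^1\in\mathcal P(A+1,\Omega_1)$ with $|\Omega_1|\le Ck$.

For $j\in J$ we have $e^{\psi^1}\le(\lambda/b_j)e^\psi$ on $Q_j$. It follows that $e^{\psi^1}\le\rho_\lambda$ everywhere. In particular $d(z,e^{-A-1})\le C\lambda$ outside $\Omega_1$. By (3.1), after enlarging $\Omega_1$ by a bounded factor, we have $G\le C_4\lambda$ outside $\Omega_1$, with $C_4\ge1$.

Proposition 4.2, with $\beta=\mu=1$, gives $\psi'\in\mathcal P(1,\Omega')$ with $|\Omega'|\le Ck$ and $e^{\psi'}\le\rho_\lambda$ on $\Omega_1$. Outside $\Omega_1$ we have $\rho_{C_4\lambda}=1$. Thus $\psi'\le\psi_{C_4\lambda}$, and $N(C_4\lambda)\le Ck$. ∎

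## 5. The upper bound

In this section and the next, we assume that $D_g$ is compact. Then $H_f$ is bounded by Proposition 3.3.

**Proposition 5.1.** *If $\lambda>G_k^\sharp$ and $b_j=\min(g_j,\lambda)$, then $a_{Ck}(H_f)\le C\|b\|_{(k)}$.*

*Proof.* Put $\rho=\rho_\lambda$, so that $\delta(z,\rho(z))\le b_j$ on $Q_j$. Apply Proposition 4.2 to $\psi_\lambda$, with $\beta=\min(1,m/2)$ and $\mu=\nu+n$. Outside the original $k$ cubes we have $\rho\ge e^{-1}$. We thus obtain $\psi\in\mathcal P(\beta,\Omega)$ with
$$|\Omega|\le Ck,\qquad e^\psi\le C\rho^{\nu+n}\ \text{ on }\mathbb C^n.\tag{5.1}$$
Let $S$ be the cutoff operator for $\varphi$, $\psi$ and $\Omega$.

**Expansion.** As in [LWX], we use local Taylor series. Take a gauge $H_j$ on $B(j,3\sqrt n)$. For $u\in F^p(\varphi)$ write, with $\alpha$ ranging over multi-indices,
$$ue^{-H_j}=\sum_\alpha2^{-|\alpha|}c_{j\alpha}(u)(z-j)^\alpha.$$
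By Cauchy's estimates on the polydisc of radius $2$ and (2.1), the maps $X_\alpha u=(c_{j\alpha}(u))_j$ are uniformly bounded from $F^p(\varphi)$ to $\ell^p$.

Put $u_{j\alpha}=P(1_{Q_j}e^{H_j}(z-j)^\alpha)$. By (2.3), $|u_{j\alpha}|e^{-\varphi}\le Ce^{-\theta|z-j|}$. The identity $u=Pu$ gives
$$u=\sum_\alpha2^{-|\alpha|}\sum_jc_{j\alpha}(u)u_{j\alpha},\tag{5.2}$$
with convergence in $F^p(\varphi)$ by (2.4).

**Reduction to $H_fS$.** By (4.2) and (2.1), $S$ is continuous for locally uniform convergence, and
$$|(I-S)u_{j\alpha}|e^{-\varphi}\le Ce^{-c\operatorname{dist}(j,\Omega)}e^{-c|z-j|}.$$
Apply $I-S$ termwise to (5.2). Let $R$ be the sum of the terms with $|\alpha|\le L$ and $\operatorname{dist}(j,\Omega)\le L$, and let $E$ be the rest. By (2.4), for a large constant $L$ we have
$$I-S=R+E,\qquad\operatorname{rank}R\le Ck,\qquad\|E\|_{F^p\to F^p}\le\tfrac12.$$
Since $H_f=(H_fS+H_fR)(I-E)^{-1}$, it follows that
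$$a_{l+Ck}(H_f)\le Ca_l(H_fS)\qquad(l\ge1).\tag{5.3}$$

**Factorization of $H_fS$.** Apply (2.1) on $B(z,\rho(z)/2)$, and then (5.1) and (4.1). This gives
$$|Su_{j\alpha}|e^{-\varphi}\le C\rho^\nu e^{-c|z-j|}.$$
By Lemma 3.2, with a smaller $c$,
$$\|(H_fSu_{j\alpha})e^{-\varphi}\|_{L^q(Q_i)}\le C\tilde b_je^{-c|i-j|},\qquad\tilde b_j:=\sum_le^{-c|j-l|}b_l.$$
Hence (2.4) provides uniformly bounded operators $Y_\alpha:\ell^q\to L^q(\varphi)$ with
$$H_fS=\sum_\alpha2^{-|\alpha|}Y_\alpha D_{\tilde b}X_\alpha.$$
The triangle inequality gives $\|\tilde b\|_{(k)}\le C\|b\|_{(k)}$.

Put $k_\alpha=\lfloor2^{-|\alpha|}k\rfloor$. By (2.6), $D_{\tilde b}$ has an approximation of rank at most $Ck_\alpha$ with error at most $C2^{|\alpha|/2}\|b\|_{(k)}$. When $k_\alpha=0$, this approximation is the zero operator. Since $\sum k_\alpha\le2^nk$ and $\sum2^{-|\alpha|/2}<\infty$, we get $a_{Ck}(H_fS)\le C\|b\|_{(k)}$. Now use (5.3). ∎

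## 6. The lower bound

**Proposition 6.1.** $G^\sharp_{Ck}\le Ck^\kappa a_k(H_f)$.

*Proof.* Let $\operatorname{rank}R<k$, and put $T=H_f-R$ and $\lambda=\|T\|$. By Proposition 3.3 and (2.5), there is $l=Ck$ with
$$g_l^*\le Ck^\kappa\lambda.\tag{6.1}$$
Choose a set $J$ of $l$ indices such that $g_j\le g_l^*$ for $j\notin J$. Put $B_j=B(j,\sqrt n+1)$.

**A Hilbert space localized near $J$.** Let
$$W(z)=\sum_{j\in J}e^{-\varepsilon\langle z-j\rangle},\qquad\Phi=\varphi+\log W,\qquad\mathcal H=F^2(\Phi).$$
The first two derivatives of $\log W$ are $O(\varepsilon)$, uniformly in $J$. Fix $\varepsilon$ so small that $\Phi$ satisfies (1.1) with constants $m/2$ and $2M$, and that $\varepsilon$ is at most half the exponent in (2.3) for these constants.

We have $W\le C$ everywhere, $W\ge c$ on $B_j$ for $j\in J$, and $\int W^s\le C_sl$ for each $s>0$. Also $W(w)\le e^{\varepsilon|z-w|}W(z)$. Since $e^{-\varphi}=We^{-\Phi}$, we obtain
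$$
\|u\|_{F^p(\varphi)}\le Cl^{(1/p-1/2)_+}\|u\|_{\mathcal H},\qquad e^{-\Phi(z)}\|K_\Phi(\cdot,z)\|_{F^p(\varphi)}\le CW(z),\tag{6.2}
$$
where $K_\Phi$ is the kernel of $\mathcal H$. The first estimate uses Hölder's inequality for $p<2$ and (2.1) for $p\ge2$. The second uses (2.3).

For $j\in J$, let
$$b_j=\sup\{\|(Tu)e^{-\varphi}\|_{L^q(B_j)}:\|u\|_{\mathcal H}\le1\}.$$
We claim that
$$\frac1l\sum_{j\in J}b_j\le Cl^\kappa\lambda.\tag{6.3}$$
Choose functionals $\ell_j$ with $|\ell_j(y)|\le\|ye^{-\varphi}\|_{L^q(B_j)}$ and $\|\ell_jT\|_{\mathcal H^*}\ge b_j/2$. By bounded overlap,
$$\Big(\sum_J|\ell_jTu|^q\Big)^{1/q}\le C\lambda\|u\|_{F^p(\varphi)}.\tag{6.4}$$

Suppose first that $p\le q$. Then $\kappa=\min\{(\frac1p-\frac12)_+,(\frac12-\frac1q)_+\}$. The first estimate in (6.2) gives $b_j\le Cl^{(1/p-1/2)_+}\lambda$. On the other hand, the Riesz representation theorem, (6.4) and (6.2) give
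$$
\sum_Jb_j^2\le4\int\sum_J|\ell_jTK_\Phi(\cdot,z)|^2e^{-2\Phi(z)}\,dz\le Cl^{2(1/2-1/q)_+}\lambda^2\int W^2.
$$
Since $\int W^2\le Cl$, these two bounds prove (6.3).

Suppose next that $p>q$. Let $(u_i)$ be an orthonormal basis of $\mathcal H$, and let $X=\sum_{i\le L}\xi_iu_i$, where the $\xi_i$ are independent standard complex Gaussians. Since $\sum|u_i|^2e^{-2\varphi}\le CW^2$, we have $\mathbb E\|X\|_{F^p(\varphi)}^p\le Cl$. By (6.4),
$$\sum_J\Big(\sum_{i\le L}|\ell_jTu_i|^2\Big)^{q/2}\le C\,\mathbb E\sum_J|\ell_jTX|^q\le C\lambda^ql^{q/p}.$$
Letting $L\to\infty$ gives $\sum_Jb_j^q\le C\lambda^ql^{q/p}$. This implies (6.3).

**Construction of a potential.** The subspace $V=\mathcal H\cap\ker R$ is closed in $\mathcal H$ and has codimension less than $k$. Put $\sigma(z)=K_V(z,z)^{1/2}e^{-\Phi(z)}$, so that $\sigma\le C$.

Let $j\in J$ and $z\in Q_j$, with $\sigma(z)>0$. Choose a unit vector $u\in V$ with $|u(z)|e^{-\Phi(z)}=\sigma(z)$. If $H$ is a gauge for $\Phi$ on $B(z,2)$, then $|ue^{-H}|\le C$ there. So $ue^{-H}$ has bounded gradient on $B(z,1)$. For a small constant $c_1$, with $c_1\sigma\le1$, it follows that
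$$|u|e^{-\varphi}\ge c\,\sigma(z)\quad\text{on }B(z,c_1\sigma(z)).$$
On this ball $f-(H_fu)/u$ is holomorphic by (3.3), and $H_fu=Tu$. Therefore
$$\delta(z,c_1\sigma(z))\le Cb_j.$$
This is trivially true also when $\sigma(z)=0$. On cubes with $j\notin J$, we have $\delta(z,c_1\sigma(z))\le g_l^*$.

By Lemma 4.1(b), and since $2M|z|^2-\Phi$ is psh, $\log(c_1\sigma)\in\mathcal P(C,\Omega)$ for some $\Omega$ with $|\Omega|\le Ck$. Lemma 4.3 with $s=1$, together with (6.1) and (6.3), gives $G^\sharp_{Cl}\le Ck^\kappa\lambda$. Take the infimum over $R$. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

If $H_f$ is compact, then $a_k(H_f)\to0$, because $L^q$ has the approximation property. So $D_g$ is compact by Proposition 3.3.

Conversely, let $D_g$ be compact. Lemma 4.3 with $\psi=0$ gives $G_k^\sharp\to0$. Also $\|\min(g,\lambda)\|_{(k)}\to0$ as $\lambda\to0$, uniformly in $k$. So $H_f$ is compact by Proposition 5.1.

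Now assume compactness. If $\lambda>G_k^\sharp$, then $d(z,e^{-1})\le e\lambda$ outside $k$ cubes. By (3.1), this gives
$$g^*\preceq G^\sharp.\tag{7.1}$$

We claim that both $T=H_f$ and $T=D_{G^\sharp}$ have the following properties:

1. $a_k(D_g)\preceq a_k(T)$;
2. $G^\sharp_{Ck}\le Ck^\kappa a_k(T)$;
3. $a_{Ck}(T)\le C\|\min(g,\lambda)\|_{(k)}$ whenever $\lambda>G_k^\sharp$.

For $H_f$, these are Propositions 3.3, 6.1 and 5.1.

For $D_{G^\sharp}$, let $\lambda>G^\sharp_k$, and put $b=\min(g,\lambda)$ and $b_l^{**}=l^{-1}\sum_{i\le l}b_i^*$. Lemma 4.3, applied to $\psi_\lambda$, gives $G^\sharp_{Cl}\le Cb_l^{**}$ for all $l\ge k$. Moreover $\|b^{**}\|_{(k)}\le C\|b\|_{(k)}$. This is trivial in Case I, and it is Hardy's inequality in Case III, since $r>1$. In Case II it follows from Hardy's inequality in $\ell^\varsigma$ for each partial sum, by Abel summation against the nonincreasing weights. Thus $D_{G^\sharp}$ is compact, and (2.6) and (2.7) give property 3. Property 1 follows from (7.1) and (2.7), and property 2 from (2.5).

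By (3.2), (2.7) and (2.5), we have $\Theta_k(G^*)\asymp\Theta_k(g)\asymp a_k(D_g)$. Properties 1 and 2, and the monotonicity of $G^\sharp_k$ and $a_k(T)$, now give
$$k^{-\kappa}G_k^\sharp+\Theta_k(G^*)\preceq a_k(T).$$
In the other direction, separating the first $k$ entries gives
$$\|\min(g,\lambda)\|_{(k)}\le Ck^{-\kappa}\lambda+\Theta_k(g).$$
So property 3 gives $a_{Ck}(T)\le C(k^{-\kappa}G_k^\sharp+\Theta_k(g))$. Apply this with $k$ replaced by a constant multiple $C'k$ for which $\Theta_{C'k}(g)\le C\Theta_k(G^*)$. We conclude that
$$a_k(T)\asymp k^{-\kappa}G_k^\sharp+\Theta_k(G^*)$$
for both operators. Since $a_k(D_{G^\sharp})\asymp\Theta_k(G^\sharp)$, this proves (1.3). ∎

For the examples we need one more lemma.

**Lemma 7.1.** *Let $\psi\le0$, with $\psi+|z|^2$ psh. Suppose that $\psi\le-L$ on $\overline B(x,1)$, where $L\ge20R^2\log R$ and $R\ge2$. Then $\psi<-1$ on $B(x,R)$.*

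*Proof.* Apply the maximum principle to $\psi+|z-x|^2$ on the annulus $1\le|z-x|\le2R$ in each complex line through $x$. This gives
$$\psi(z)\le4R^2-L\,\frac{\log(2R/|z-x|)}{\log2R}.$$
For $1\le|z-x|\le R$, the right side is at most $(4-10\log2)R^2<-1$. ∎

### Proof of Theorem 2

(a) The first relation follows from (3.2) and (7.1). For the second, let $\lambda>\widehat G^{\,*}_k$. The open set $U=\{\widehat G>\lambda\}$ has volume at most $k$. Put $\psi=-\operatorname{dist}(\cdot,U^c)^2$. Then $\delta(z,e^{\psi(z)})\le e^{\psi(z)}G(z)\le\lambda$, so $\psi\le\psi_\lambda$ by Lemma 4.1(a). Every cube meeting $\{\psi<-1\}$ contains the centre of a unit ball lying in $U$. Hence $N(\lambda)\le Ck$.

From here on, constants may also depend on $f$ and $\Psi$.

(b) The forward implication in (1.2) is immediate from (1.3). Conversely, suppose that $\Theta_k(G^*)=O(1/\Psi(k))$. By (2.5) and (3.2), $g_k^*\le Ck^\kappa/\Psi(k)$. Since $\Psi$ is doubling, there is $\gamma>0$ such that
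$$g_i^*\le C(k/i)^\gamma k^\kappa/\Psi(k)\qquad(i\le k).$$
Lemma 4.3, with $\psi=0$ and $s<1/\gamma$, gives $k^{-\kappa}G_k^\sharp=O(1/\Psi(k))$. Now apply (1.3).

(c) Since $\Psi$ is not doubling, it is unbounded. Fix an integer $C_0\ge\operatorname{vol}B(0,3)$. Put $t_j=1/\Psi(C_0j)$, $x_j=(10^j,0,\dots,0)$, and
$$f(z)=\sum_{j\ge1}t_j(\bar z_1-10^j)\,1_{B(x_j,2)}(z).$$
Then $f$ is bounded and $G\le C\sum_jt_j1_{B(x_j,3)}$. So $H_f$ is compact and $G_k^*\le C/\Psi(k)$. By scaling,
$$\delta(z,t)=c\,t_j\,t^{2+2n/q}\qquad(|z-x_j|\le1,\ t\le1).$$

Fix any integer $A$, and choose $R\ge2$ with $\operatorname{vol}B(0,R)\ge2A$. For small $\varepsilon>0$, independent of $k$, we have $\log\rho_{\varepsilon t_k}\le-20R^2\log R$ on $\overline B(x_j,1)$ for all $j\le k$. By Lemma 7.1, $\psi_{\varepsilon t_k}<-1$ on $\bigcup_{j\le k}B(x_j,R)$. For large $k$ this set has volume at least $Ak$. Hence
$$G^\sharp_{Ak}\ge\varepsilon/\Psi(C_0k)\quad\text{for large }k.$$

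If $a_k(H_f)$ had rate $\Psi$, Theorem 1 would give an integer $A$ with $G^\sharp_{Ak}\le C/\Psi(2C_0k)$ for all $k$. Then $\Psi(2C_0k)\le C\Psi(C_0k)$ for large $k$. By monotonicity $\Psi$ would be doubling, a contradiction. ∎

### Proof of Corollary 3

By (1.3), $k^{-\kappa}G_k^\sharp\preceq a_k(H_f)\preceq\sum_{j\ge k}G_j^\sharp$. So it suffices to prove the assertion for $G_k^\sharp$.

Taking $h=0$ gives $G(z)\le Ce^{-c|z|^\beta}$. For $|z|\ge2$ and $t\le1$, Taylor's formula gives
$$d(z,t)\ge t^{2n/q}\Big(ct\,|\bar\partial f(z)|-Ct^2\sup_{B(z,t)}|\nabla^2f|\Big).\tag{7.2}$$

Let $\beta\le2$. Then $\widehat G(z)\le Ce^{-c|z|^\beta}$. Also, (7.2) with $t=|z|^{-4}$ gives $G(z)\ge e^{-C|z|^\beta}$ for large $|z|$. The assertion follows from Theorem 2(a).

Let $\beta>2$, and write $\lambda=e^{-L}$ with $L$ large. By (7.2), $\log\rho_\lambda\le-cL$ on a fixed closed unit ball whose centre has modulus $3$. Lemma 7.1 gives $N(\lambda)\ge c(L/\log L)^n$.

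Conversely, $\log\rho_\lambda\ge-2L$ everywhere, and $\rho_\lambda=1$ for $|z|\ge R_0:=CL^{1/\beta}$. Define
$$\psi(z)=R^2\log\frac{|z|^2}{R^2}+R^2-|z|^2\quad(|z|\le R),\qquad\psi(z)=0\quad(|z|>R).$$
Then $\psi\le0$, and $\psi+|z|^2$ is psh, being a convex increasing function of $\log|z|$. Take $R^2=C'L/\log L$ with $C'$ large. On $B(0,R_0)$,
$$\psi\le-R^2\log\big(R^2/(eR_0^2)\big)\le-2L.$$
Thus $\psi\le\psi_\lambda$, and $N(\lambda)\le C(L/\log L)^n$. Inverting the two bounds for $N$ shows that $\log(1/G_k^\sharp)$ is comparable to $k^{1/n}\log k$. ∎
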